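# Sharp rates of uniform Gaussian approximation for generalized variations of the fractional Brownian sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely the generalized variations of the anisotropic $d$-parameter fractional Brownian sheet can be coupled with a Gaussian field, uniformly over all rectangles. Let the variation functional be even, of Hermite rank two, and have finite moments of all orders. On a grid of $m_1\times\cdots\times m_d$ cells, the optimal expected error is $\prod_\nu m_\nu^{e(H_\nu)}$ up to a subpolynomial factor, where $e(H)$ equals $0$, $6H-4$ and $2H-1$ on $(0,\frac23]$, $[\frac23,\frac34]$ and $[\frac34,1)$, respectively. This holds in every dimension and for every Hurst vector, without smoothness of the functional. We also obtain sharp exponents for other Hermite ranks in explicit ranges of the Hurst vector. As an application, we find the exact exponent in the convergence of power variations to the Brownian sheet.

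## 1. Introduction

Partial sums of a nonlinear function of a stationary Gaussian field have a Gaussian limit when the correlations decay fast enough (Breuer and Major [7]). When they decay slowly, the limit may lie in a higher Wiener chaos (Dobrushin and Major [10], Taqqu [22]). For a single sum, the Malliavin–Stein method gives precise rates. Consider the standardized quadratic variation, over $n$ steps, of a fractional Brownian motion with Hurst parameter $H$. By [2, 17] and the non-central limit theorem, its total variation distance from the normal law

- (a) is of order $n^{-1/2}$ if $H<\frac23$;
- (b) is of order $n^{6H-9/2}$ if $\frac23<H<\frac34$;
- (c) does not tend to zero if $H>\frac34$.

For the fractional Brownian sheet (fBs), Réveillac, Stauch and Tudor [19] showed that Hermite variations are asymptotically normal as soon as one coordinate is in the central regime; see also [13]. Pakkanen and Réveillac [18] proved functional central and non-central limit theorems for generalized variations. They left the speed of convergence to later work [18, Remark 2.9].

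Much less is known about rates for whole paths than for single sums. The functional Breuer–Major theorems of [14, 15] are qualitative. Bourguin and Campese [5, 6] give upper bounds in Hilbert and Banach norms for one-parameter processes. The benchmark is the theorem of Komlós, Major and Tusnády (KMT) [11], which couples a random walk with Brownian motion up to a logarithmic error. Berkes, Liu and Wu [1] obtained KMT rates under moment conditions for weakly dependent sequences. For independent arrays on a cube of side $n$ with enough moments, Rio [20] obtained the error $n^{(d-1)/2}$, up to logarithms, over Vapnik–Chervonenkis classes. Recently, Bonnerjee and Karmakar [4] obtained an optimal coupling with white noise, over rectangles, for weakly dependent fields.

The increments of the fBs are not weakly dependent in general. Their correlations fail to be summable once a single Hurst parameter exceeds $\frac12$. Moreover, the sums along some axes may be in the non-central regime while the total sum is asymptotically normal.

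Our first main result, Theorem 2.2, gives the exact exponent of uniform Gaussian approximation for every even functional of Hermite rank two with finite moments, such as the centered $|x|^p$. It holds for all dimensions, Hurst vectors and grid shapes. The error is a product of one factor for each coordinate, and each factor reproduces the trichotomy (a)–(c). Thus approximating all rectangles at once costs essentially no more than approximating the worst single rectangle. In particular, the error is subpolynomial, as in the KMT theorem, if and only if every $H_\nu\le\frac23$.

Our second main result, Theorem 2.3, treats other functionals. It gives the exponent $2H_\nu-1$ for a generic functional of rank one, and exact exponents for higher ranks outside an explicit interval of Hurst parameters. Remark 2.4 lists the cases that we do not settle.

The proofs use Gaussian interpolation and Stein kernels. These were applied to strong embeddings by Chatterjee [9] and to transport distances in [12]. Higher-order expansions of the kind we need appear in [2, 3]. Dyadic constructions go back to [11] and are used for fields in [4, 20]. Our key estimate is Lemma 3.1. In each block of Haar coordinates we choose which derivative stays on the test function, and bound the best choice by the geometric mean of all choices. The bound then factorizes over the coordinates, and Young's inequality yields the sharp exponents. Non-smooth functionals are reduced to polynomials by a finite-range decomposition, a device familiar from renormalization [8].

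Section 2 states the main results and Section 3 proves the smoothing estimate. Section 4 treats polynomials, and Section 5 reduces general functionals to them. Section 6 completes the proofs, including the lower bounds. Section 7 applies the results to power variations.

## 2. Preliminaries and main results

### 2.1. Notation

Operations and inequalities between vectors are understood coordinatewise, and $\langle s\rangle=s_1\cdots s_d$. Thus $\langle m^e\rangle=\prod_\nu m_\nu^{e_\nu}$. For $m\in\mathbb N^d$, put $Q=\{i\in\mathbb Z^d:1\le i\le m\}$ and $N=\langle m\rangle$. We assume $N\ge3$.

Constants $c,C>0$ may depend on $d$, $H$, $f$ and on fixed auxiliary parameters, but never on $m$. We write $A\lesssim B$ if $A\le C(\log N)^CB$. The order of symmetric matrices is denoted by $\preceq$, and the matrix versions of $\lesssim$ and $\gtrsim$ refer to it.

For $x\in\mathbb R^Q$ and random vectors $X,Y$ in $\mathbb R^Q$, set
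$$
\|x\|=\max_{j\in Q}\Big|\sum_{1\le i\le j}x_i\Big|,\qquad \mathcal W(X,Y)=\inf\mathbf E\|X-Y\|,
$$
where the infimum is over all couplings. By Kantorovich duality and mollification, $\mathcal W(X,Y)$ is the supremum of $\mathbf E\phi(X)-\mathbf E\phi(Y)$ over *test functions* $\phi$. These are the smooth functions that are $1$-Lipschitz for $\|\cdot\|$ and have bounded derivatives of every positive order.

We use the isometry, the product formula and Gaussian integration by parts for multiple Wiener integrals $I_k$; see [16]. Kernels are implicitly symmetrized. By hypercontractivity, a polynomial $Y$ of degree at most $K$ in Gaussian variables satisfies $\|Y\|_p\le(p-1)^{K/2}\|Y\|_2$ for $p\geq2$. Taking $p$ of order $\log N$ gives, for $N$ such polynomials,
$$
\mathbf E\max_j|Y_j|\lesssim\max_j\|Y_j\|_2.\tag{2.1}
$$

### 2.2. The fractional Brownian sheet and its variations

Let $Z$ be an fBs with Hurst vector $H\in(0,1)^d$. Its normalized rectangular increments
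$$
\xi_i=\langle m^H\rangle\,Z\Big(\Big[\frac{i-1}m,\frac im\Big)\Big),\qquad i\in Q,
$$
are standard Gaussian. By [18, Lemma 3.1], their covariance is $\rho(i-j)$, where
$$
\rho(i)=\prod_{\nu=1}^dr_{H_\nu}(i_\nu),\qquad r_h(j)=\tfrac12\big(|j+1|^{2h}-2|j|^{2h}+|j-1|^{2h}\big).
$$
We recall three facts about $r_h$ from [21, Section 7.2]. First, $|r_h(j)|\le C(1+|j|)^{2h-2}$. Second, if $h>\frac12$, then $r_h(j)\ge c(1+|j|)^{2h-2}$. Third, the spectral density of $r_h$ is comparable to $|\omega|^{1-2h}$ on $[-\pi,\pi]$. We write $\rho^k$ also for the matrix $(\rho(i-j)^k)_{i,j\in Q}$.

**Assumption 2.1.** The function $f$ is centered and has finite moments of all orders under the standard Gaussian law.

Write $f=\sum_{k\ge1}a_kP_k$, where $P_k$ are the Hermite polynomials. The Hermite rank of $f$ is the least $k$ with $a_k\ne0$. The generalized variation of $Z$ is
$$
U_f(t)=\sum_{1\le i\le\lfloor mt\rfloor}f(\xi_i),\qquad t\in[0,1]^d.
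$$
Let $G$ be a centered Gaussian vector with the covariance of $f(\xi)=(f(\xi_i))_{i\in Q}$, and define
$$
\mathcal D_f(m)=\mathcal W(f(\xi),G).
$$
This is the least expected uniform distance between $U_f$ and a centered Gaussian process with the same covariance. By inclusion–exclusion, it controls the sums over all rectangles, up to a factor $2^d$.

### 2.3. Main results

For an exponent vector $e\in[0,\infty)^d$, consider the following two bounds, required for all $m$:
$$
\mathcal D_f(m)\le C_\varepsilon N^\varepsilon\langle m^e\rangle\quad\text{for every }\varepsilon>0,\tag{2.2}
$$
$$
1+\mathcal D_f(m)\ge c(\log N)^{-C}\langle m^e\rangle.\tag{2.3}
$$

**Theorem 2.2 (Rank two).** *Let $f$ be even, satisfy Assumption 2.1 and have $a_2\neq0$. For every $d\ge1$ and $H\in(0,1)^d$, the bounds (2.2) and (2.3) hold with*
$$
e_\nu=\begin{cases}0,&H_\nu\le\frac23,\\ 6H_\nu-4,&\frac23\le H_\nu\le\frac34,\\ 2H_\nu-1,&H_\nu\ge\frac34.\end{cases}
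$$
*If $f$ is a polynomial, then $C_\varepsilon N^\varepsilon$ in (2.2) can be replaced by $C(\log N)^C$.*

**Theorem 2.3 (Other ranks).** *Let $f$ satisfy Assumption 2.1.*

*(a) If $H\in(0,\frac12]^d$, then (2.2) holds with $e=0$.*

*(b) If $H\in[\frac12,1)^d$ and $a_1a_2\ne0$, then (2.2) and (2.3) hold with $e_\nu=2H_\nu-1$.*

*(c) If $f$ is even or odd and has Hermite rank $q\ge3$, then (2.2) holds for every $H$ with*
$$
e_\nu=\begin{cases}\max\{0,\ 2H_\nu-\frac32,\ \frac32-2q(1-H_\nu)\},&H_\nu\le1-\frac1{2q},\\ 1-q(1-H_\nu),&H_\nu>1-\frac1{2q}.\end{cases}
$$
*In particular, $e_\nu=0$ when $H_\nu\le\frac34$. If no $H_\nu$ lies in $(\frac34,1-\frac1{2q}]$, then (2.3) holds too.*

*In each case, if $f$ is a polynomial, then $C_\varepsilon N^\varepsilon$ can be replaced by $C(\log N)^C$.*

**Remark 2.4.** (1) The proof of (2.3) applies with any Gaussian vector in place of $G$. So no other choice of mean or covariance improves the exponent.

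(2) In Theorem 2.2, the ratio of $\langle m^e\rangle$ to the standard deviation of $U_f(1,\dots,1)$ is, up to logarithms, $\prod_\nu m_\nu^{-\min\{1/2,\,(9/2-6H_\nu)_+\}}$. This quantifies the fact that one coordinate with $H_\nu<\frac34$ suffices for a Gaussian limit.

(3) We do not claim that the bound in Theorem 2.3(c) is sharp when some $H_\nu\in(\frac34,1-\frac1{2q}]$. Outside $(0,\frac12]^d$, we do not treat functions without parity, or functions of rank one, except as in (b).

## 3. Gaussian smoothing in Haar coordinates

The quantity $\mathcal D_f(m)$ is nondecreasing in each $m_\nu$. We may therefore assume, in Sections 3–6, that every $m_\nu$ is a power of two. We may also assume that $f$ is nonlinear, since otherwise $\mathcal D_f=0$.

Let $q$ be the Hermite rank of $f$. The one exception is Theorem 2.3(a), where $q$ denotes the least $k\ge2$ with $a_k\ne0$. Put $\beta_\nu=\min\{1,2-2H_\nu\}$. Dropping the index $\nu$, the exponents become
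$$
\begin{array}{ll}
\text{Theorem 2.2:}& e=(2-3\beta)_+\ \text{ if }\beta\ge\frac12,\qquad e=1-\beta\ \text{ if }\beta<\frac12;\\[2pt]
\text{Theorem 2.3(a),(b):}& e=1-\beta;\\[2pt]
\text{Theorem 2.3(c):}& 2e=\max\{0,1-2\beta,3-2q\beta\}\ \text{ if }q\beta\ge1,\qquad 2e=2-q\beta\ \text{ if }q\beta<1.
\end{array}
$$

### 3.1. The smoothing estimate

In one dimension, for $\ell\in\{1,2,4,\dots,m\}$, let $E_\ell$ be the averaging projection over consecutive blocks of length $\ell$. Set $\Pi_\ell=E_\ell-E_{2\ell}$ for $\ell<m$, and $\Pi_m=E_m$.

In $d$ dimensions, a *shape* is a vector $\ell\le m$ of powers of two, and $\Pi_\ell=\bigotimes_\nu\Pi_{\ell_\nu}$. There are $\lesssim1$ shapes, and the $\Pi_\ell$ are orthogonal projections with sum $I$. Let $\Psi_\ell$ be the orthonormal tensor Haar basis of the range of $\Pi_\ell$. Its elements are bounded by $\langle\ell\rangle^{-1/2}$ and are supported on disjoint boxes with sides at most $2\ell_\nu$. At most one of them has a nonzero sum over a given box $\{1\le i\le j\}$. Hence
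$$
\Big\|\sum_{\psi\in\Psi_\ell}c_\psi\psi\Big\|\le\langle\ell\rangle^{1/2}\max_\psi|c_\psi|.\tag{3.1}
$$

To obtain translation-invariant majorants, identify $Q$ with $\prod_\nu\mathbb Z/m_\nu\mathbb Z$. On this group, $|i|$ denotes the vector of cyclic distances to $0$. Put
$$
w(i)=\prod_\nu(1+|i_\nu|)^{-\beta_\nu}.
$$
Cyclic distances do not exceed ordinary ones, so $|\rho(i-j)|\le Cw(i-j)$.

Let $\mathcal K:Q^k\times Q^k\to[0,\infty)$ be invariant under simultaneous translation of its $2k$ arguments. A random $k$-tensor $T$ is *dominated by* $\mathcal K$ if, for all $x^1,\dots,x^k\in\mathbb R^Q$,
$$
\mathbf E\langle T,x^1\otimes\cdots\otimes x^k\rangle^2\le\sum_{\mathbf i,\mathbf j}\mathcal K(\mathbf i,\mathbf j)\prod_{\alpha=1}^k|x^\alpha(i^\alpha)x^\alpha(j^\alpha)|.
$$
For a $k$-tuple of shapes $\boldsymbol\ell=(\ell^1,\dots,\ell^k)$, write
$$
\mathcal K[\boldsymbol\ell]=\frac1N\sum_{\mathbf i,\mathbf j}\mathcal K(\mathbf i,\mathbf j)\prod_{\alpha=1}^k\mathbf 1\{|i^\alpha-j^\alpha|<2\ell^\alpha\}.
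$$

**Lemma 3.1 (Smoothing).** *Let $\Gamma$ be a centered Gaussian vector with covariance $\succeq\sum_\ell\tau_\ell^2\Pi_\ell$, where $\tau_\ell>0$. For a test function $\phi$, put $\phi_\Gamma(x)=\mathbf E\phi(x+\Gamma)$. Let $k\ge2$, and let $T$ be a $k$-tensor dominated by $\mathcal K$. Suppose that its entries are deterministic, or are polynomials of bounded degree in Gaussian variables. Then*
$$
\mathbf E\sup_x|\langle T,\nabla^k\phi_\Gamma(x)\rangle|\lesssim\max_{\boldsymbol\ell}\left(\mathcal K[\boldsymbol\ell]\,\frac{\min_\alpha\langle\ell^\alpha\rangle^2\tau_{\ell^\alpha}^2}{\prod_\alpha\langle\ell^\alpha\rangle\tau_{\ell^\alpha}^2}\right)^{1/2}.\tag{3.2}
$$

*Proof.* Take $\Gamma$ independent of $T$. Write it as $\sum_\ell\sum_{\psi\in\Psi_\ell}\tau_\ell g_\psi\psi$ plus an independent Gaussian vector, where the $g_\psi$ are independent standard normal variables.

It suffices to bound each of the $\lesssim1$ blocks $(\Pi_{\ell^1}\otimes\cdots\otimes\Pi_{\ell^k})T$. Denote the Haar coefficients of such a block by $T_{\psi^1\dots\psi^k}$. Since $\nabla^k\phi$ is symmetric, we may assume that the minimum in (3.2) is attained at $\alpha=1$.

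Integrating by parts in the other $k-1$ directions shows that the block contributes
$$
\prod_{\alpha\ge2}\tau_{\ell^\alpha}^{-1}\ \mathbf E_\Gamma\Big\langle\nabla\phi(x+\Gamma),\sum_{\psi\in\Psi_{\ell^1}}Y_\psi\psi\Big\rangle,\qquad Y_\psi=\sum_{\psi^2,\dots,\psi^k}T_{\psi\psi^2\dots\psi^k}:\!g_{\psi^2}\cdots g_{\psi^k}\!:\,,
$$
where the colons denote the Wick product. By (3.1), the inner product is at most $\langle\ell^1\rangle^{1/2}\max_\psi|Y_\psi|$ in absolute value, whatever $x$ is. By (2.1), it remains to bound $\mathbf EY_\psi^2$.

For every shape,
$$
\sum_{\psi\in\Psi_\ell}|\psi(i)\psi(j)|\le\langle\ell\rangle^{-1}\mathbf 1\{|i-j|<2\ell\}.
$$
For a fixed $\psi\in\Psi_{\ell^1}$, the index $i^1$ is in addition confined to at most $2^d\langle\ell^1\rangle$ sites. The isometry, domination and translation invariance thus give
$$
\mathbf EY_\psi^2\le(k-1)!\sum_{\psi^2,\dots,\psi^k}\mathbf ET_{\psi\psi^2\dots\psi^k}^2\le C\,\frac{\langle\ell^1\rangle\,\mathcal K[\boldsymbol\ell]}{\prod_\alpha\langle\ell^\alpha\rangle}.
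$$
Combining these bounds gives (3.2). ∎

Suppose that $\tau_\ell^2\gtrsim t\sigma_\ell^2$ for some $t>0$ and $\sigma_\ell>0$. Bounding the minimum in (3.2) by the geometric mean, we obtain
$$
\mathbf E\sup_x|\langle T,\nabla^2\phi_\Gamma(x)\rangle|\lesssim t^{-1/2}\max_{\boldsymbol\ell}\Big(\frac{\mathcal K[\boldsymbol\ell]}{\sigma_{\ell^1}\sigma_{\ell^2}}\Big)^{1/2},\tag{3.3}
$$
$$
\mathbf E\sup_x|\langle T,\nabla^3\phi_\Gamma(x)\rangle|\lesssim t^{-1}\max_{\boldsymbol\ell}\Big(\mathcal K[\boldsymbol\ell]\prod_{\alpha=1}^3\langle\ell^\alpha\rangle^{-1/3}\sigma_{\ell^\alpha}^{-4/3}\Big)^{1/2}.\tag{3.4}
$$
When $\mathcal K$ and $\sigma$ are products over the coordinates, so are these bounds.

### 3.2. A lower bound for the covariance

From now on,
$$
\sigma_\ell^2=\prod_\nu\ell_\nu^{(1-q\beta_\nu)_+}.
$$

We use the following observation twice. Suppose that a covariance function $r$ on $\mathbb Z$ has $r(0)\ge\frac12$, and that its spectral density $S$ is at least $c_0$ on three quarters of the circle. With normalized measure on the circle, $S*S\ge c_0^2/2$ everywhere. Consequently,
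$$
\text{the spectral density of }r^k\text{ is at least }c_0^2\,2^{1-k}\text{ for every }k\ge2.\tag{3.5}
$$

**Lemma 3.2 (Covariance bound).** *In the settings of Theorems 2.2 and 2.3, $\rho^q\gtrsim\sum_\ell\sigma_\ell^2\Pi_\ell$.*

*Proof.* Tensor products preserve the order of positive semidefinite matrices, so we may take $d=1$. Put $\delta=(1-q\beta)_+<1$.

We first show that the spectral density $S^{*q}$ of $r_H^q$ is at least $c|\omega|^{-\delta}$. If $q=1$, then $H\ge\frac12$ and this is the bound recalled in Section 2.2. If $q\ge2$ and $\delta=0$, use (3.5). If $q\geq2$ and $\delta>0$, then $S(\omega)\ge c|\omega|^{\beta-1}$. Restricting the first $q-1$ frequencies in the convolution to the interval between $0$ and $\omega/q$ gives $S^{*q}(\omega)\ge c|\omega|^{q\beta-1}$.

When $\delta=0$, the lemma follows. Let $\delta>0$, let $x\in\mathbb R^Q$, and put $y=E_\ell x$. Extend both vectors by zero to $\mathbb Z$. For $h\geq 1$ and $|\omega|\le\pi$,
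$$
\|y-y(\cdot+h)\|_2^2\le4\min\{1,h/\ell\}\|y\|_2^2,\qquad|\omega|^\delta\le C\sum_{h\ge1}h^{-1-\delta}|1-\exp(\mathrm ih\omega)|^2.
$$
Hence $\int|\hat y|^2|\omega|^\delta\,d\omega\le C\ell^{-\delta}\|y\|_2^2$. By Cauchy–Schwarz,
$$
\|y\|_2^2=\langle x,y\rangle\le C\ell^{-\delta/2}\|y\|_2\Big(\int|\hat x|^2|\omega|^{-\delta}\,d\omega\Big)^{1/2}.
$$
Thus $\ell^\delta\Pi_\ell\preceq\ell^\delta E_\ell\preceq C\rho^q$. Summing over $\ell$ completes the proof. ∎

## 4. Polynomial functionals

### 4.1. Gaussian approximation

We allow a Gaussian field with smaller covariance than $\xi$, as needed in Section 5.

**Proposition 4.1 (Polynomials).** *Let $f$, $H$ and $e$ be as in Theorem 2.2 or 2.3, and fix $K$. Let $\zeta_i=I_1(z_i)$, $i\in Q$, where $|\langle z_i,z_j\rangle|\le|\rho(i-j)|$. Put*
$$
\mu_i=\sum_{k\le K}a_kI_k(z_i^{\otimes k}).
$$
*Let $\Gamma'$ be an independent centered Gaussian vector such that $\operatorname{Cov}(\mu+\Gamma')\succeq q!a_q^2\rho^q$. If $G'$ is centered Gaussian with this covariance, then $\mathcal W(\mu+\Gamma',G')\lesssim\langle m^e\rangle$.*

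*Proof.* Let $\Gamma$ be centered Gaussian with the covariance of $\mu$, independent of $(\mu,\Gamma')$. Fix a test function $\phi$. For $t\in[0,1]$, put $s=\sqrt{1-t}$ and
$$
X_t=s\mu+\sqrt t\,\Gamma+\Gamma',\qquad\phi_t(x)=\mathbf E\phi(x+\sqrt t\,\Gamma+\Gamma').
$$
For $t_0=N^{-2}$ we have $\mathbf E\|X_{t_0}-X_0\|\le C$. It therefore suffices to show that
$$
\Big|\frac d{dt}\mathbf E\phi(X_t)\Big|\lesssim t^{-1}\langle m^e\rangle.\tag{4.1}
$$
By Lemma 3.2, the covariance of $\sqrt t\,\Gamma+\Gamma'$ is $\gtrsim t\sum_\ell\sigma_\ell^2\Pi_\ell$. So (3.3) and (3.4) apply to $\phi_t$.

Define
$$
g_i=\sum_{k\le K}a_kI_{k-1}(z_i^{\otimes(k-1)}),\qquad\mu_i'=\sum_{k\le K}ka_kI_{k-1}(z_i^{\otimes(k-1)}),\qquad\Xi_{ij}=\langle z_i,z_j\rangle g_i\mu_j'.
$$
Then $\mu_i$ is the divergence of $g_iz_i$, its Malliavin derivative is $\mu_i'z_i$, and $\mathbf E\Xi=\operatorname{Cov}(\mu)$. Integration by parts gives
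$$
\frac d{dt}\mathbf E\phi(X_t)=-\frac12\mathbf E\langle\Xi-\mathbf E\Xi,\nabla^2\phi_t(s\mu)\rangle.
$$
By the product formula, $\Xi-\mathbf E\Xi$ is a fixed finite linear combination of the tensors
$$
T^{h,u,v}_{ij}=\langle z_i,z_j\rangle^hI_{u+v}(z_i^{\otimes u}\otimes z_j^{\otimes v}),\qquad h\ge1,\quad u+v\ge1,\quad a_{h+u}a_{h+v}\ne0.\tag{4.2}
$$
Symmetrization does not increase the norm of a kernel. Hence $T^{h,u,v}$ is dominated by
$$
Cw(i-j)^hw(i'-j')^hw(i-i')^uw(j-j')^v.
$$
This kernel is a product over the coordinates. By (3.3) and Lemma 4.2 below, each of these tensors contributes $\lesssim t^{-1/2}\langle m^e\rangle$. The only exception is $T^{1,1,1}$ in the setting of Theorem 2.2.

For that tensor we integrate by parts once more. Since $I_2(z_i\otimes z_j)$ is the divergence of $\zeta_iz_j$,
$$
\mathbf E\langle T^{1,1,1},\nabla^2\phi_t(s\mu)\rangle=s\,\mathbf E\langle T,\nabla^3\phi_t(s\mu)\rangle,\qquad T_{ijl}=\langle z_i,z_j\rangle\langle z_j,z_l\rangle\zeta_i\mu_l'.
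$$
For $k\ge2$, the product formula gives
$$
\zeta_iI_{k-1}(z_l^{\otimes(k-1)})=I_k(z_i\otimes z_l^{\otimes(k-1)})+(k-1)\langle z_i,z_l\rangle I_{k-2}(z_l^{\otimes(k-2)}).
$$
Therefore $T$ is a finite sum of tensors, each dominated by a constant multiple of one of
$$
\begin{aligned}
\mathcal K_1&=w(i-j)w(j-l)\,w(i'-j')w(j'-l')\,w(i-i')w(l-l'),\\
\mathcal K_2&=w(i-j)w(j-l)w(l-i)\,w(i'-j')w(j'-l')w(l'-i').
\end{aligned}
$$
By (3.4) and Lemma 4.3 below, their contribution is $\lesssim t^{-1}\langle m^e\rangle$. This proves (4.1). ∎

### 4.2. Convolution estimates

It remains to prove two one-dimensional estimates on $\mathbb Z/m\mathbb Z$. Write $w_\ell^k(j)=w(j)^k\mathbf 1\{|j|<2\ell\}$, so that $w^k=w_m^k$. For $p\in[1,\infty]$,
$$
\|w_\ell^k\|_p\lesssim\ell^{(1/p-k\beta)_+}.\tag{4.3}
$$
Put $b_k=\min\{1,k\beta\}$. Young's inequality and (4.3) give
$$
(w^{k_1}*\cdots*w^{k_n})(0)\lesssim m^{(n-1-b_{k_1}-\cdots-b_{k_n})_+}.\tag{4.4}
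$$
To see this, choose exponents with $\sum_\alpha1/p_\alpha=n-1$. Take every $1/p_\alpha\le b_{k_\alpha}$ if that is possible, and every $1/p_\alpha\ge b_{k_\alpha}$ otherwise.

**Lemma 4.2 (Second order).** *For every triple in (4.2), other than $(1,1,1)$ in the setting of Theorem 2.2,*
$$
A:=(w^h*w^u_\ell*w^h*w^v_{\ell'})(0)\lesssim\sigma_\ell\sigma_{\ell'}m^{2e}.
$$

*Proof.* In Theorem 2.3(a),(b) we have $\sigma_\ell=\ell^{(1-\beta)/2}$. By symmetry, assume $v\ge1$. With $1/p=(1-\beta)/2$ and $1/p'=(1+\beta)/2$,
$$
A\le\|w\|_1^2\,\|w^0_\ell\|_p\,\|w^1_{\ell'}\|_{p'}\lesssim m^{2-2\beta}\sigma_\ell\sigma_{\ell'}.
$$
In the remaining settings, $h+u\ge q$, $h+v\ge q$, and $u+v$ is even and positive.

*Case $q\beta<1$.* Here $2e=2-q\beta$ and $A\le\|w^h*w^u_\ell\|_2\|w^h*w^v_{\ell'}\|_2$. Lowering $h$ or $u$ increases the first factor, so in bounding it we may assume $h+u=q$. Choose $p,p'\in[1,\infty]$ with
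$$
\frac1p+\frac1{p'}=\frac32,\qquad\frac1p\ge h\beta,\qquad\frac1{p'}\ge u\beta+\frac{1-q\beta}2.
$$
This is possible because each lower bound is at most $1$ and their sum is below $\frac32$. Young's inequality gives
$$
\|w^h*w^u_\ell\|_2\lesssim m^{1/p-h\beta}\ell^{1/p'-u\beta}\le\sigma_\ell\,m^{1-q\beta/2}.
$$
The second factor is bounded in the same way.

*Case $q\beta\ge1$.* Here $\sigma_\ell=1$, and (4.4) gives $A\lesssim m^E$ with $E=(3-2b_h-b_u-b_v)_+$.

- If $h\ge q$, then $b_h=1$ and $b_u+b_v\ge b_2$. So $E\le(1-2\beta)_+\le2e$.
- If $h<q$ in Theorem 2.3(c), then concavity gives $b_h+b_{q-h}\ge b_1+b_{q-1}=\min\{1+\beta,q\beta\}$. So $E\le\max\{0,1-2\beta,3-2q\beta\}=2e$.
- If $h<q$ in Theorem 2.2, then $h=1$, and $u,v$ are odd and not both $1$. Since $\beta\ge\frac12$, we have $b_3=1$. So $E\le(2-3\beta)_+\le2e$. ∎

**Lemma 4.3 (Third order).** *In the setting of Theorem 2.2, put $\theta=\max\{\frac13,1-\frac43\beta\}$, so that $\ell^{-1/3}\sigma_\ell^{-4/3}=\ell^{-\theta}$. Then*
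$$
\mathcal K_1[\boldsymbol\ell]+\mathcal K_2[\boldsymbol\ell]\lesssim(\ell_1\ell_2\ell_3)^\theta m^{2e},\qquad\boldsymbol\ell=(\ell_1,\ell_2,\ell_3).
$$

*Proof.* If $\beta>\frac23$, replace it by $\frac23$. This increases $w$ and changes neither $\theta$ nor $e$. For $\beta\le\frac23$, one checks that
$$
e=\tfrac52-\tfrac32\theta-3\beta\ge0.
$$

For the first kernel,
$$
\mathcal K_1[\boldsymbol\ell]=\sum_{|y|<2\ell_2}(w*w^1_{\ell_1}*w)(y)\,(w*w^1_{\ell_3}*w)(y).
$$
Define $1/P=(1-\theta)/2$, $1/p_0=\beta+\theta$ and $2/p=e+2\beta$. These exponents lie in $[1,\infty]$ and satisfy $1/p_0+2/p=2+1/P$. Hence
$$
\|w*w^1_\ell*w\|_P\le\|w^1_\ell\|_{p_0}\|w\|_p^2\lesssim\ell^\theta m^e.
$$
Hölder's inequality with exponents $1/\theta,P,P$ gives the bound for $\mathcal K_1$.

For the second kernel, define on $(\mathbb Z/m\mathbb Z)^2$
$$
\Theta(a,b)=w(a)w(b)w(a-b),\qquad J(a,b)=\#\{y:|y+a|<2\ell_1,\ |y|<2\ell_2,\ |y+b|<2\ell_3\}.
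$$
Then $\mathcal K_2[\boldsymbol\ell]=\langle\Theta,\Theta*J\rangle$. With $\Lambda=\ell_1\ell_2\ell_3$, we have $\|J\|_1\le C\Lambda$ and $\|J\|_\infty\le C\Lambda^{1/3}$. So $\|J\|_{p_1}\le C\Lambda^\theta$ for $1/p_1=(3\theta-1)/2$.

Now put $2/p=2-1/p_1=e+3\beta$. Young's inequality gives $\mathcal K_2[\boldsymbol\ell]\le\|\Theta\|_p^2\|J\|_{p_1}$. Finally,
$$
\|\Theta\|_p=(w^p*w^p*w^p)(0)^{1/p}\le\|w\|_{3p/2}^3\lesssim m^{2/p-3\beta}=m^e.\qquad∎
$$

## 5. General functionals

Fix $\varepsilon>0$ and put $R=\lceil N^\varepsilon\rceil$. Throughout this section $N$ is sufficiently large. We write $i\sim j$ if $\|i-j\|_\infty\le R$.

### 5.1. A finite-range decomposition

**Lemma 5.1 (Decomposition).** *We may write $\xi=\chi+\zeta$, where $\chi$ and $\zeta$ are independent centered stationary Gaussian fields whose covariances $\rho_\chi,\rho_\zeta$ have the following properties.*

1. *$\rho_\chi(i)=0$ if $\|i\|_\infty>R$.*
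2. *Both $\rho_\chi(i)$ and $\rho_\zeta(i)$ lie between $0$ and $\rho(i)$.*
3. *$\rho_\zeta(0)\le CR^{-c}$.*
4. *For each $k\ge2$, $\rho_\chi^k\succeq c_kI$ with $c_k>0$.*

*Proof.* Consider one coordinate, with Hurst parameter $h$. For $u>0$, the function $\lambda_u(x)=(u-|x|)_+$ is positive definite. By scaling, $|x|^{2h-2}$ is a positive multiple of $\int_0^\infty\lambda_u(x)u^{2h-4}du$ when $h>\frac12$. Likewise, $|x|^{2h}$ is a positive multiple of $\int_0^\infty(u-\lambda_u(x))u^{2h-2}du$ when $h<\frac12$. It follows that $r_h=c\int_0^\infty\gamma_u\,du$, where
$$
\gamma_u(j)=\begin{cases}u^{2h-4}\int_0^1\!\int_0^1\lambda_u(j+x-y)\,dx\,dy,&h>\frac12,\\[2pt] u^{2h-2}\big(2\lambda_u(j)-\lambda_u(j+1)-\lambda_u(j-1)\big),&h<\frac12.\end{cases}
$$
Each $\gamma_u$ is positive definite and vanishes for $|j|\ge u+1$. For fixed $j$, it does not change sign as $u$ varies. When $h<\frac12$, this follows from the convexity of $\lambda_u$ on $[0,\infty)$.

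Put $r_h^R=c\int_0^R\gamma_u\,du$, and $r_{1/2}^R=r_{1/2}$. Then $r_h-r_h^R$ is positive definite, and its value at $0$ is at most $CR^{-c}$. Define $\rho_\chi=\prod_\nu r^R_{H_\nu}$ and $\rho_\zeta=\rho-\rho_\chi$. Both are positive definite, and properties 1–3 follow.

The spectral density of $r_h^R$ converges in $L^1$ to that of $r_h$ as $R\to\infty$. For large $R$, it is therefore bounded below by a fixed positive constant on three quarters of the circle. Property 4 follows from (3.5) by taking tensor products. ∎

Write $\zeta_i=I_1(z_i)$ and define
$$
\bar\mu_i=\mathbf E[f(\xi_i)\mid\zeta]=\sum_ka_kI_k(z_i^{\otimes k}),\qquad V=f(\xi)-\bar\mu.
$$
The covariance of $V$ is
$$
\Sigma=\sum_kk!a_k^2(\rho^k-\rho_\zeta^k).
$$
By the Schur product theorem, $\rho^k-\rho_\zeta^k\succeq\rho_\chi^k$. Since $f$ is nonlinear, Lemma 5.1 gives $\Sigma\succeq cI$. Let $\Gamma'$ be a centered Gaussian vector with covariance $\Sigma$, independent of $(\chi,\zeta)$.

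### 5.2. Removing the short-range part

Put $\kappa=2$ if $f$ is even or odd, and $\kappa=1$ otherwise.

**Proposition 5.2 (Reduction).** *Under Assumption 2.1,*
$$
\mathcal W(f(\xi),\bar\mu+\Gamma')\lesssim R^{3d+6}\prod_\nu m_\nu^{(1-\kappa\beta_\nu)_+/2}.
$$

*Proof.* Put $L=R^{d+2}$. Let $\Gamma_0$ be a further independent centered Gaussian vector, with covariance $\sum_\ell L^2\langle\ell\rangle^{-1}\Pi_\ell$. By (3.1), $\mathbf E\|\Gamma_0\|\lesssim L$. We may therefore add $\Gamma_0$ to both vectors.

For a test function $\phi$ and $s=\sqrt{1-t}$, put
$$
Y=\bar\mu+sV,\qquad\phi_t(x)=\mathbf E\phi(x+\sqrt t\,\Gamma'+\Gamma_0),\qquad F(t)=\mathbf E\phi_t(Y).
$$
As before, $|F(N^{-2})-F(0)|\le C$. It suffices to bound $t|F'(t)|$ by the right-hand side of the proposition. Lemma 3.1 applies to $\phi_t$ with $\tau_\ell^2=ct+L^2/\langle\ell\rangle$.

The squared Cameron–Martin norm of a coordinate vector with respect to $\Gamma_0$ is $\lesssim L^{-2}$. Integrating by parts against $\Gamma_0$ therefore gives
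$$
\sup_x|\partial_{i^1}\cdots\partial_{i^k}\phi_t(x)|\lesssim L^{1-k}.\tag{5.1}
$$

*Step 1: expansion.* We have
$$
F'(t)=-\frac1{2s}\sum_i\mathbf E[V_i\partial_i\phi_t(Y)]+\frac12\sum_{i\sim j}\Sigma_{ij}\mathbf E\,\partial_i\partial_j\phi_t(Y).
$$
Put $\Sigma^\zeta_{ij}=\mathbf E[V_iV_j\mid\zeta]$. For $a=1,2$, let $V^{i,a}$ agree with $V$ at the sites within sup-distance $aR$ of $i$, and vanish elsewhere. Given $\zeta$, the field $V$ is centered and $R$-dependent. Hence, for $j\sim i$,
$$
\mathbf E\big[V_i\,\partial_i\phi_t(Y-sV^{i,1})\big]=0,\qquad\mathbf E\big[(V_iV_j-\Sigma^\zeta_{ij})\,\partial_i\partial_j\phi_t(Y-sV^{i,2})\big]=0.
$$
Expand both identities by Taylor's formula about the common point $Y$. In the first one, every term of positive order contains a factor $s$, which cancels the factor $1/s$ in $F'$. For any fixed integer $M\geq4$, we obtain
$$
F'(t)=-\frac12\mathbf E\langle\Sigma^\zeta-\Sigma,\nabla^2\phi_t(Y)\rangle+\sum_{k=3}^{M-1}\mathbf E\langle T^{(k)},\nabla^k\phi_t(Y)\rangle+\mathrm{Rem}.\tag{5.2}
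$$
Here $T^{(k)}$ is supported on tuples whose entries are all within distance $2R$ of the first. Its entries are bounded by $CB^k$, where
$$
B=1+\max_i|V_i|+\max_{i,j}|\Sigma_{ij}^\zeta|.
$$
By Assumption 2.1 and Jensen's inequality, $\mathbf EB^p\le C_pN^2$ for every $p$. Taking $p$ large gives $\mathbf EB^k\le C_kR^k$ for every $k$. By (5.1),
$$
|\mathrm{Rem}|\lesssim NR^{dM}\,\mathbf EB^M\,L^{1-M}\le CNLR^{-M}\le CL,
$$
provided that $M\ge1/\varepsilon$.

*Step 2: the terms of order $k\ge3$.* Apply Lemma 3.1 to each realization of $T^{(k)}$. It is dominated by $CB^{2k}$ times the indicator that each of the two $k$-tuples has cyclic diameter at most $4R$.

Let $\alpha_0$ minimize $\langle\ell^\alpha\rangle$. Choosing $i^{\alpha_0}$ and $j^{\alpha_0}$ first shows that
$$
\mathcal K[\boldsymbol\ell]\le CB^{2k}R^{2dk}\langle\ell^{\alpha_0}\rangle.
$$
Using $\alpha_0$ in the minimum in (3.2), we bound the square of its right-hand side by
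$$
CB^{2k}R^{2dk}\max_{\boldsymbol\ell}\frac{\langle\ell^{\alpha_0}\rangle^2}{\prod_{\alpha\ne\alpha_0}(ct\langle\ell^\alpha\rangle+L^2)}\le CB^{2k}R^{2dk}\,t^{-2}L^{-2(k-3)}.
$$
The $k$th term of (5.2) is thus $\lesssim t^{-1}R^{(d+1)k}L^{3-k}\le t^{-1}L^3$.

*Step 3: the conditional covariance.* We have $\Sigma^\zeta_{ij}=c_{ij}(\zeta_i,\zeta_j)$, where
$$
c_{ij}(y,y')=\operatorname{Cov}\big(f(\chi_i+y),f(\chi_j+y')\big).
$$
For $i=j$, we regard this as a function of one variable. The variance of $\chi_i$ lies in $[\frac12,1]$ and tends to $1$, while $\sup_{i\neq0}|\rho(i)|<1$. So the moments of $f(\chi_i)$ are uniformly bounded, and the pairs $(\chi_i,\chi_j)$, $i\ne j$, are uniformly nondegenerate.

Differentiating the Gaussian density shows that $c_{ij}$ is smooth. Each of its derivatives is bounded on $[-1,1]^2$, uniformly in $i$, $j$ and $N$. If $\kappa=2$, then $c_{ij}(-y,-y')=c_{ij}(y,y')$.

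Let $p_{ij}$ be the Taylor polynomial of $c_{ij}$ at $0$, of a sufficiently large fixed degree. Since $\operatorname{Var}\zeta_i\le CN^{-c\varepsilon}$,
$$
\mathbf E|\Sigma^\zeta_{ij}-p_{ij}(\zeta_i,\zeta_j)|\le CN^{-2}.
$$
This follows from Taylor's formula on $\{|\zeta_i|,|\zeta_j|\le1\}$, and from Cauchy–Schwarz and the Gaussian tail bound on its complement. By (5.1), we may replace $\Sigma^\zeta-\Sigma$ in (5.2) by
$$
T_{ij}=\big(p_{ij}(\zeta_i,\zeta_j)-\mathbf Ep_{ij}(\zeta_i,\zeta_j)\big)\mathbf 1\{i\sim j\},
$$
at a cost $\lesssim1$.

In Wick's formula for $\mathbf E[T_{ij}T_{i'j'}]$, every pairing has at least one pair joining $\{i,j\}$ to $\{i',j'\}$. If $\kappa=2$, the polynomials are even, so there are at least two such pairs. Each of them has covariance at most $CR^dw(i-i')$ in absolute value. Thus $T$ is dominated by $CR^{2d}w(i-i')^\kappa$ times the indicator that $|i-j|\le R$ and $|i'-j'|\le R$. Consequently,
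$$
\mathcal K[\boldsymbol\ell]\lesssim R^{4d}\prod_\nu m_\nu^{(1-\kappa\beta_\nu)_+}.
$$
Apply (3.3) with the weights $\sigma_\ell$ replaced by $1$. The first term of (5.2) is then $\lesssim t^{-1/2}R^{2d}\prod_\nu m_\nu^{(1-\kappa\beta_\nu)_+/2}$. Since $L^3=R^{3d+6}$, the proof is complete. ∎

Let $\mu$ be the truncation of $\bar\mu$ to the chaoses of order at most $K$. Then
$$
\|\bar\mu_i-\mu_i\|_2\le\|f\|_2\,\rho_\zeta(0)^{K/2}\le N^{-1}
$$
for a sufficiently large fixed $K\ge\max\{q,2\}$. Therefore
$$
\mathcal W(f(\xi),\mu+\Gamma')\lesssim R^{3d+6}\prod_\nu m_\nu^{(1-\kappa\beta_\nu)_+/2}.\tag{5.3}
$$
Let $G'$ be centered Gaussian with the covariance of $\mu+\Gamma'$. The vector $G$ has the law of $G'$ plus an independent Gaussian vector with the covariance of $\bar\mu-\mu$. Hence
$$
\mathcal W(G,G')\le1.\tag{5.4}
$$

## 6. Proofs of the main results

### 6.1. Upper bounds

If $f$ is a polynomial, apply Proposition 4.1 with $\zeta=\xi$ and $\Gamma'=0$. This gives $\mathcal D_f(m)\lesssim\langle m^e\rangle$.

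In general, take $\mu$ and $\Gamma'$ from Section 5. Their covariances satisfy
$$
\operatorname{Cov}(\mu+\Gamma')\succeq q!a_q^2\big(\rho_\zeta^q+(\rho^q-\rho_\zeta^q)\big)=q!a_q^2\rho^q,
$$
so Proposition 4.1 applies. In every setting, $(1-\kappa\beta_\nu)_+/2\le e_\nu$. Together with (5.3) and (5.4), this gives
$$
\mathcal D_f(m)\lesssim N^{(3d+6)\varepsilon}\langle m^e\rangle.
$$
Since $\varepsilon$ is arbitrary, (2.2) follows. Bounded values of $N$ are absorbed in the constant. ∎

### 6.2. Lower bounds

Let $\operatorname{cum}_k$ denote the $k$th cumulant.

**Lemma 6.1 (Cumulants).** *Let $X$ be a centered polynomial of degree at most $K$ in Gaussian variables, with standard deviation $\varsigma\le CN$. Let $Y$ be any Gaussian variable on the same probability space. Then*
$$
|\operatorname{cum}_kX|\lesssim\varsigma^{k-1}(1+\mathbf E|X-Y|),\qquad k=3,4.
$$

*Proof.* Put $\delta=\mathbf E|X-Y|$. If $\delta\ge\varsigma$, the claim follows from hypercontractivity. Otherwise $\mathbf E|Y|\le2\varsigma$, so $M=\max\{|X|,|Y|\}$ satisfies $\|M\|_p\le Cp^{K/2}\varsigma$.

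Take $A=\varsigma(C'\log N)^{K/2}$ with $C'$ large. Then $\mathbf E[M^j\mathbf 1\{M>A\}]\le C\varsigma^j/N$ for $j\le4$. Hence
$$
|\mathbf EX^j-\mathbf EY^j|\le jA^{j-1}\delta+C\varsigma^j/N\lesssim\varsigma^{j-1}(1+\delta).
$$
Cumulants are polynomials in the moments, homogeneous under scaling, and $\operatorname{cum}_kY=0$ for $k=3,4$. The claim follows. ∎

*Proof of (2.3).* Restrict to the sub-box with side $1$ in each coordinate where $e_\nu=0$. This does not increase $\mathcal D_f$ and leaves $\langle m^e\rangle$ unchanged. The restricted field consists of the increments of an fBs with fewer parameters. We may thus assume that every $e_\nu>0$ and that $N$ is large. Then all $H_\nu>\frac12$, and
$$
\rho(i-j)\ge c\langle m^{-\beta}\rangle,\qquad i,j\in Q.
$$

Now $(1-\kappa\beta_\nu)_+/2<e_\nu$ strictly for every $\nu$. For a small fixed $\varepsilon$, the error in (5.3) is therefore $O(N^{-c}\langle m^e\rangle)$. Put
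$$
X=\sum_{i\in Q}(\mu_i+\Gamma_i'),\qquad\varsigma^2=\operatorname{Var}X\le C\sum_{i,j}\rho(i-j)^q\lesssim\prod_\nu m_\nu^{1+(1-q\beta_\nu)_+}.
$$
By Lemma 6.1, it suffices to prove that $|\operatorname{cum}_kX|/\varsigma^{k-1}\gtrsim\langle m^e\rangle$ for $k=3$ or $k=4$. These cumulants are unaffected by $\Gamma'$.

We use the following fact. Take $\varepsilon<1/d$. Since some side of $Q$ is at least $N^{1/d}$, at least half of all triples, and of all quadruples, of sites have mutual distances greater than $R$. Between the sites of such a tuple, $\rho_\zeta=\rho\ge c\langle m^{-\beta}\rangle$. Between any two sites, $\rho_\zeta\ge0$.

*Theorems 2.2 and 2.3(b).* The product formula gives
$$
\operatorname{cum}_3X=\sum_{x,y,z}c_{xyz}\,a_{x+y}a_{y+z}a_{z+x}\sum_{i,j,l}\rho_\zeta(i-j)^x\rho_\zeta(j-l)^y\rho_\zeta(l-i)^z.
$$
The outer sum is finite, $c_{xyz}>0$, and at most one of $x,y,z$ is zero. By (4.4), the inner sum is
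$$
\lesssim\prod_\nu m_\nu^{1+(2-b_x-b_y-b_z)_+},\tag{6.1}
$$
where $b_k=\min\{1,k\beta_\nu\}$ in the $\nu$th factor.

In Theorem 2.2, all $\beta_\nu<\frac23$, and $x,y,z$ have the same parity. The triple $(1,1,1)$ contributes at least $c\langle m^{3-3\beta}\rangle$ in absolute value. Every other triple is, up to order, coordinatewise at least $(1,1,3)$ or $(2,2,0)$. For those triples, each exponent in (6.1) is strictly below $3-3\beta_\nu$. Thus
$$
\frac{|\operatorname{cum}_3X|}{\varsigma^2}\gtrsim\prod_\nu m_\nu^{2-3\beta_\nu-(1-2\beta_\nu)_+}=\langle m^e\rangle.
$$

In Theorem 2.3(b), all $\beta_\nu<1$. The permutations of $(1,1,0)$ all have the sign of $a_1^2a_2$, and contribute at least $c\langle m^{3-2\beta}\rangle$ in absolute value. Every other triple is, up to order, at least $(2,1,0)$ or $(1,1,1)$, and has strictly smaller exponents in (6.1). Thus $|\operatorname{cum}_3X|/\varsigma^2\gtrsim\langle m^{1-\beta}\rangle=\langle m^e\rangle$.

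*Theorem 2.3(c).* Now all $q\beta_\nu<1$, so $\varsigma\lesssim\langle m^e\rangle$. Let $X_q=a_q\sum_iI_q(z_i^{\otimes q})$. The chaoses of $\sum_i\mu_i$ of order above $q$ have total variance
$$
\lesssim\prod_\nu m_\nu^{1+(1-(q+1)\beta_\nu)_+}\le N^{-c}\langle m^e\rangle^2.
$$
By hypercontractivity, $\operatorname{cum}_4X=\operatorname{cum}_4X_q+o(\langle m^e\rangle^4)$. All terms in the diagram formula for $\operatorname{cum}_4X_q$ are nonnegative. Keep only the four-cycle with edge multiplicities $1,q-1,1,q-1$. It gives
$$
\operatorname{cum}_4X_q\ge cN^4\langle m^{-\beta}\rangle^{2q}=c\langle m^e\rangle^4.
$$
Hence $\operatorname{cum}_4X/\varsigma^3\gtrsim\langle m^e\rangle$. This completes the proofs of Theorems 2.2 and 2.3. ∎

## 7. Application to power variations

For $p>0$, let $\gamma_p$ be the $p$th absolute moment of the standard Gaussian law. The function $f(x)=|x|^p-\gamma_p$ is even and has $a_2=p\gamma_p/2>0$. Theorem 2.2 therefore covers all power variations of the fBs. In particular, suppose that every $H_\nu\le\frac23$, and fix $\varepsilon>0$. Then one coupling approximates the centered power variations over all rectangles with at least $N^\varepsilon$ cells simultaneously, each within a vanishing fraction of its standard deviation.

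Similarly, Theorem 2.3(a) covers the volumes of the excursion sets $\{i:\xi_i>u\}$ at all levels $u$, and Theorem 2.3(b) covers them for $u\ne0$.

We finally determine the speed of convergence to the limiting sheet in the functional central limit theorem, when that limit is a Brownian sheet and $H$ is subcritical. Let $f$ be as in Theorem 2.2, let $H\in(0,\frac34)^d$, and take $m=(n,\dots,n)$. Put
$$
C_f(i)=\sum_kk!a_k^2\rho(i)^k,\qquad\Lambda_f=\sum_{i\in\mathbb Z^d}C_f(i).
$$
Since $f$ is even, $2a_2^2\rho^2\le C_f\le\|f\|_2^2\rho^2$ pointwise. In particular, $0<\Lambda_f<\infty$.

**Theorem 7.1 (Rate of convergence to the Brownian sheet).** *Let $W$ be a standard Brownian sheet, and put $\delta=\min\{\frac12,\,3-4\max_\nu H_\nu\}$. As $n\to\infty$,*
$$
\inf\mathbf E\sup_{t\in[0,1]^d}\big|n^{-d/2}U_f(t)-\Lambda_f^{1/2}W(t)\big|=n^{-\delta+o(1)},
$$
*where the infimum is over all couplings.*

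*Proof.* For each $\nu$, we have $\frac12-e_\nu=\min\{\frac12,\frac32(3-4H_\nu)\}>0$. Theorem 2.2 therefore gives
$$
n^{-d/2}\mathcal D_f(m)\le n^{-\min\{1/2,\,3\delta/2\}+o(1)}.\tag{7.1}
$$

*Upper bound.* By (7.1), we may replace $f(\xi)$ by the stationary Gaussian field $G$ with covariance $C_f$. Since $r_{H_\nu}(j)^2\le C(1+|j|)^{-1-\delta}$, its spectral density $S$ satisfies
$$
|S(\omega)-\Lambda_f|\le C\sum_\nu|\omega_\nu|^\delta.
$$
Construct $G$, and a white noise $G^0$ of variance $\Lambda_f$, from the same spectral noise. Their difference has spectral density $(\sqrt S-\sqrt{\Lambda_f})^2\le C\sum_\nu|\omega_\nu|^{2\delta}$. Its sum over any box in $Q$ has variance at most
$$
Cn^{d-1}\int_{-\pi}^\pi\min\{n,|\omega|^{-1}\}^2|\omega|^{2\delta}\,d\omega\lesssim n^{d-2\delta}.
$$
By (2.1), $n^{-d/2}\mathbf E\|G-G^0\|\lesssim n^{-\delta}$. The normalized partial sums of $G^0$ can be realized as $\Lambda_f^{1/2}W(\lfloor nt\rfloor/n)$. By the modulus of continuity of $W$, this differs from $\Lambda_f^{1/2}W(t)$ by $\lesssim n^{-1/2}$ in expected uniform norm.

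*Lower bound.* At $t=(\frac1{2n},1,\dots,1)$, the variation vanishes, while $\mathbf E|W(t)|=cn^{-1/2}$. This settles the case $\delta=\frac12$.

If $\delta<\frac12$, choose $\nu$ with $H_\nu$ maximal. Since $C_f\ge0$,
$$
\Lambda_f-n^{-d}\operatorname{Var}U_f(1,\dots,1)=\sum_{i\in\mathbb Z^d}C_f(i)\Big(1-\prod_{\nu'=1}^d\Big(1-\frac{|i_{\nu'}|}n\Big)_+\Big)\ge2a_2^2\sum_{|j|\ge n}r_{H_\nu}(j)^2\ge cn^{-\delta}.
$$
The centered Gaussian laws with these two variances are therefore at Wasserstein distance at least $cn^{-\delta}$. The error in (7.1) is $o(n^{-\delta})$, so the triangle inequality gives the lower bound. ∎
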